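\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exterior}{{\textstyle\bigwedge}}
\DeclareMathOperator{\pr}{\mathbb{P}}
\DeclareMathOperator{\ex}{\mathbb{E}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{A Linear Lower Bound for the Sum of the Non-Negative Lyapunov Exponents on a Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the non-negative Lyapunov exponents of an Anderson-type
model on a strip of width $W$ add up to at least $cW$, where $c>0$ is explicit and
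depends only on the single-site law. This contains the bound $cW^{-\epsilon}$ of
Binder, Goldstein, and Voda, removes their hypothesis on the variance of the Dirichlet
determinants, and is of the optimal order in $W$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ be the random operator on $l^2(\Z,\mathbb{C}^W)$ given by
\begin{equation*}
  (H\Psi)_n=-\Psi_{n-1}-\Psi_{n+1}+S_n\Psi_n,\qquad
  S_n=\diag(V_{(n,1)},\ldots,V_{(n,W)})-U_n.
\end{equation*}
Here the potentials $V_i$ are real and i.i.d., and $(U_n)$ is a sequence of random real
symmetric $W\times W$ matrices, independent of the potentials. Taking every $U_n$ to be
the adjacency matrix of a path gives the Anderson model on the strip. We measure the
disorder by
\begin{equation*}
  \sigma^2:=\ex\min(1,|V-V'|^2),
\end{equation*}
where $V,V'$ are independent copies of $V_i$. This number is positive unless the
potential is constant.

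For $E\in\R$, solutions of $H\Psi=E\Psi$ are propagated by the symplectic matrices
\begin{equation*}
  T_N^E=\prod_{n=N}^{1}\begin{bmatrix} S_n-E&-I\\ I&0\end{bmatrix}.
\end{equation*}
The singular values $s_1\ge\ldots\ge s_{2W}$ of a symplectic matrix $T$ come in
reciprocal pairs, so
\begin{equation}\label{eq:wedge}
  \norm{\Exterior^W T}=s_1\cdots s_W=\prod_{j=1}^{2W}\max(1,s_j).
\end{equation}
By the definition of the Lyapunov exponents (see \cite[III.5, IV.3]{BL85}), the
non-negative ones $\gamma_1^E\ge\ldots\ge\gamma_W^E$ satisfy
\begin{equation}\label{eq:Lyapunov}
  \gamma_1^E+\ldots+\gamma_W^E
  =\lim_{N\to\infty}\frac1N\ex\log\norm{\Exterior^W T_N^E}.
\end{equation}
The exponents exist, for instance, when $(U_n)$ is stationary and ergodic and
\begin{equation}\label{eq:tails}
  \pr(|V_i|\ge t)\le D_1/t,\qquad \pr(\norm{U_n}\ge t)\le D_1/t,\qquad t\ge1.
\end{equation}
Our lower bound uses nothing about them beyond \eqref{eq:Lyapunov}.

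For the Anderson model all $W$ exponents are positive \cite{GM89}, but estimating them
as $W\to\infty$ is a separate problem. Bourgain \cite{Bou13} obtained
$\gamma_W^E\ge\exp(-CW(\log W)^4)$ for potentials with bounded density. Schulz-Baldes
\cite{SB04} treated weak disorder at fixed width, and Drogin \cite{Dro26} recently
proved that all gaps between exponents are at least $c/W$ when the $S_n$ are GOE
matrices.

The sum \eqref{eq:Lyapunov} was studied by Binder, Goldstein, and Voda \cite{BGV14}.
They assume \eqref{eq:tails}, that the $U_n$ have a fixed band width $d$, and that $V_i$
has a density bounded by $D_0$. They also assume that the Dirichlet determinants $f_N^E$
of $H-E$ on $[1,N]\times[1,W]$ satisfy $\var(\log|f_N^E|)\ge\beta_0NW$ for all $N$,
which they verify when the density is bounded below on a sufficiently large interval.
Their main theorem \cite[Thm.~1.1]{BGV14} then says that for every $\epsilon>0$ the sum
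is at least $c_0W^{-\epsilon}$, with $c_0=c_0(d,D_0,D_1,\beta_0,|E|,\epsilon)>0$. We
prove the following.

\begin{theorem}\label{thm:main}
For all $E\in\R$ and $W\ge1$ we have
\begin{equation*}
  \gamma_1^E+\ldots+\gamma_W^E\ge\frac{\sigma^2}{288}\,W.
\end{equation*}
In particular, if $V_i$ has a density bounded by $D_0$, then
\begin{equation*}
  \gamma_1^E+\ldots+\gamma_W^E\ge\frac{W}{576\max(1,4D_0)^2}.
\end{equation*}
\end{theorem}

Since $W\ge W^{-\epsilon}$, this implies \cite[Thm.~1.1]{BGV14}, with a constant that
depends on $D_0$ alone. Neither the variance hypothesis nor the band structure is needed,
and the first bound also covers Bernoulli potentials. Under \eqref{eq:tails} the order
$W$ cannot be improved (see the end of Section~\ref{sec:main}). The theorem gives no
lower bound for the smallest exponent $\gamma_W^E$.

Let us describe the proof. The argument of \cite{BGV14} passes through the Thouless
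formula, a rate of convergence in that formula, and large deviations and Cartan type
estimates for $f_N^E$. We use none of these. Instead we attach to a random matrix
$g\in\SL(m,\R)$ the averaging operator
\begin{equation*}
  (P_gf)(z)=\ex f(gz)
\end{equation*}
on the real Hilbert space $L^2(\R^m)$. We write
\begin{equation*}
  h(S)=\begin{bmatrix} I&S\\0&I\end{bmatrix},\qquad
  J=\begin{bmatrix}0&-I\\I&0\end{bmatrix},
\end{equation*}
where the blocks are either scalars or $W\times W$ matrices. The disorder enters only
through the following estimate in the plane.

\begin{theorem}\label{thm:gap}
The random matrix $g=h(V)Jh(V')\in\SL(2,\R)$ satisfies
\begin{equation*}
  \norm{P_g}\le\exp(-\sigma^2/144).
\end{equation*}
\end{theorem}

Two consecutive steps of the cocycle contain $W$ independent copies of this matrix, one
for each row of the strip. The energy and the $U_n$ can be moved into the neighboring
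factors, where they act by isometries. Every two steps therefore gain the $W$-th power
of the above bound. Testing the averaging operator on a Gaussian converts this into a
moment estimate, from which Theorem~\ref{thm:main} follows by Jensen's inequality.

\begin{theorem}\label{thm:moment}
For all $E\in\R$ and $N,W\ge1$, and any joint law of the $U_n$, we have
\begin{equation*}
  \ex\norm{\Exterior^W T_N^E}^{-1}
  \le\exp\left(-\sigma^2W\lfloor N/2\rfloor/144\right).
\end{equation*}
\end{theorem}

The tools are classical. Deducing the growth of a matrix product from the norm of an
averaged representation on $L^2(\R^m)$ goes back to Furstenberg \cite{Fur63} and Virtser
\cite{Vir79}; see Goldsheid \cite{Gol20} for a non-stationary version. A contraction
over two steps is also the basis of the Kunz--Souillard method \cite{KS80}. Closest to
Theorem~\ref{thm:gap} is the work of Shubin, Vakilian, and Wolff \cite{SVW98}, who
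proved norm bounds of this kind in their study of Anderson--Bernoulli models. Our proof
of it is a version of the two-shear argument familiar from the expanders of Margulis
\cite{Mar73} and Gabber and Galil \cite{GG81}. What we add is the observation that on
the strip the gains from the $W$ rows multiply, whatever the coupling between the rows,
and that the product controls the whole sum \eqref{eq:Lyapunov}.

Sections~\ref{sec:gap} and~\ref{sec:tm} contain the proofs of Theorems~\ref{thm:gap}
and~\ref{thm:moment}, respectively, and Section~\ref{sec:main} completes the proof of
Theorem~\ref{thm:main}.

\section{Contraction Estimate in the Plane}\label{sec:gap}

The goal of this section is Theorem~\ref{thm:gap}. We first record the general
properties of the averaging operators, which will be used again in
Section~\ref{sec:tm}.

\begin{lemma}\label{lem:basic}
Let $g,g'$ be independent random matrices in $\SL(m,\R)$.
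\begin{enumerate}[(i)]
  \item We have $\norm{P_g}\le1$, $P_g^*=P_{g^{-1}}$, and $P_{gg'}=P_{g'}P_g$.
  \item If $\tilde g$ acts as $g$ on $m$ fixed coordinates of $\R^{m+k}$ and as the
  identity on the others, then $\norm{P_{\tilde g}}\le\norm{P_g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g$ preserves Lebesgue measure, $f\mapsto f\circ g$ is an isometry whose adjoint
is $f\mapsto f\circ g^{-1}$. Averaging gives the first two claims of (i), and averaging
$f(gg'z)$ first in $g$ and then in $g'$ gives the third. For (ii), apply
$\norm{P_gf}^2\le\norm{P_g}^2\norm{f}^2$ with the other $k$ coordinates fixed, and then
integrate over them.
\end{proof}

The shear $h(s):(x,y)\mapsto(x+sy,y)$ adds $s$ to the slope $x/y$. Hence a function
with substantial mass in a bounded range of slopes cannot be almost invariant under it.

\begin{lemma}\label{lem:shear}
Let $f\in L^2(\R^2)$ satisfy $\norm{f}=1$ and $\int_{|x|<|y|}f^2\ge1/2$. Then
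\begin{equation*}
  \norm{f\circ h(s)-f}\ge\min(1,|s|)/6,\qquad s\in\R.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $s\ne0$. Put $f_s=f\circ h(s)$ and $F(a)=\int_{x/y\le a}f^2$. A
change of variables gives $F(a+s)=\int_{x/y\le a}f_s^2$. Both $f^2$ and $f_s^2$ are
probability densities, so for every $a\in\R$,
\begin{equation*}
  |F(a+s)-F(a)|\le\frac12\int_{\R^2}|f_s^2-f^2|
  \le\frac12\norm{f_s+f}\norm{f_s-f}\le\norm{f_s-f}.
\end{equation*}
The function $F$ is non-decreasing, and $[-1,1]$ is covered by
$\lceil2/|s|\rceil\le3/\min(1,|s|)$ intervals of length $|s|$. Therefore
\begin{equation*}
  \frac12\le F(1)-F(-1)\le\frac{3}{\min(1,|s|)}\norm{f_s-f}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:gap})]
Let $A=P_{h(V)}$. For $f$ as in Lemma~\ref{lem:shear} we have
\begin{align*}
  1-\norm{Af}^2&=1-\ex\langle f\circ h(V),f\circ h(V')\rangle\\
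  &=\frac12\ex\norm{f\circ h(V-V')-f}^2\ge\frac{\sigma^2}{72}.
\end{align*}
The same computation applies to $A^*=P_{h(-V)}$. Thus, for such $f$,
\begin{equation}\label{eq:cone}
  \max(\norm{Af},\norm{A^*f})\le(1-\sigma^2/72)^{1/2}\le\exp(-\sigma^2/144).
\end{equation}

By Lemma~\ref{lem:basic} (i), $P_g=AP_JA$. Let $\phi$ be a unit vector and write
$A\phi=tf$, with $t\ge0$ and $\norm{f}=1$. Then
$t=\langle A\phi,f\rangle=\langle\phi,A^*f\rangle\le\norm{A^*f}$, and so
\begin{equation*}
  \norm{P_g\phi}=t\norm{A(f\circ J)}\le\norm{A^*f}\,\norm{A(f\circ J)}.
\end{equation*}
The rotation $J$ exchanges the cones $\{|x|<|y|\}$ and $\{|y|<|x|\}$, which cover the
plane up to a null set. Hence at least one of $f$ and $f\circ J$ satisfies the
hypothesis of Lemma~\ref{lem:shear}. The corresponding factor on the right is bounded by
\eqref{eq:cone}, and the other factor is at most $1$.
\end{proof}

\section{Transfer Matrices and a Gaussian Integral}\label{sec:tm}

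We now pass to the strip and prove Theorem~\ref{thm:moment}. The link between the
averaging operators and the exterior power is the following computation.

\begin{lemma}\label{lem:Gaussian}
The function $\phi(z)=2^{W/2}\exp(-\pi|z|^2)$ is a unit vector in $L^2(\R^{2W})$, and for
every symplectic $2W\times2W$ matrix $T$ we have
\begin{equation*}
  \langle\phi\circ T,\phi\rangle\ge\norm{\Exterior^WT}^{-1}.
\end{equation*}
\end{lemma}

\begin{proof}
In terms of the singular values $s_j$ of $T$,
\begin{equation*}
  \langle\phi\circ T,\phi\rangle
  =2^W\int_{\R^{2W}}e^{-\pi\langle(I+T^tT)z,z\rangle}\,dz
  =\prod_{j=1}^{2W}\left(\frac{2}{1+s_j^2}\right)^{1/2}.
\end{equation*}
Taking $T=I$ shows that $\norm{\phi}=1$. In general the $j$-th factor is at least
$1/\max(1,s_j)$, and we conclude by \eqref{eq:wedge}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:moment})]
The $U_n$ are independent of the potentials, so by conditioning we may assume that they
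are deterministic. Let $\mathcal V_n=\diag(V_{(n,1)},\ldots,V_{(n,W)})$. The $n$-th step
of the cocycle is $h(S_n-E)J$. Since $h(S+S')=h(S)h(S')$, the product of steps $n+1$ and
$n$ equals
\begin{equation}\label{eq:two-steps}
  h(-U_{n+1}-E)\,\bigl[h(\mathcal V_{n+1})\,J\,h(\mathcal V_n)\bigr]\,h(-U_n-E)\,J.
\end{equation}
Write the points of $\R^{2W}$ as $(x,y)$ with $x,y\in\R^W$. Because $\mathcal V_n$ and
$\mathcal V_{n+1}$ are diagonal, the matrix in square brackets is the product
$g_{n,1}\cdots g_{n,W}$, where $g_{n,j}$ acts as $h(V_{(n+1,j)})Jh(V_{(n,j)})$ on the
coordinates $(x_j,y_j)$ and as the identity on the others. Theorem~\ref{thm:gap} and
Lemma~\ref{lem:basic} (ii) give
\begin{equation*}
  \norm{P_{g_{n,j}}}\le\exp(-\sigma^2/144).
\end{equation*}

Use \eqref{eq:two-steps} for all odd $n<N$, leaving the last step as it is if $N$ is
odd. The factors outside the square brackets are deterministic, and no potential appears
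twice. So $T_N^E$ is a product of independent matrices in $\SL(2W,\R)$, of which
$W\lfloor N/2\rfloor$ are of the form $g_{n,j}$. By Lemma~\ref{lem:Gaussian} and
Lemma~\ref{lem:basic} (i),
\begin{equation*}
  \ex\norm{\Exterior^WT_N^E}^{-1}\le\langle P_{T_N^E}\phi,\phi\rangle
  \le\norm{P_{T_N^E}}\le\exp\left(-\sigma^2W\lfloor N/2\rfloor/144\right).\qedhere
\end{equation*}
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
Jensen's inequality and Theorem~\ref{thm:moment} give
\begin{equation*}
  \ex\log\norm{\Exterior^WT_N^E}\ge-\log\ex\norm{\Exterior^WT_N^E}^{-1}
  \ge\sigma^2W\lfloor N/2\rfloor/144.
\end{equation*}
Dividing by $N$ and using \eqref{eq:Lyapunov} we get the first bound. If $V_i$ has a
density bounded by $D_0$, let $r=1/\max(1,4D_0)$. Then
$\pr(|V-V'|\le r)\le2rD_0\le1/2$. Hence $\sigma^2\ge r^2/2$, and the second bound
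follows.
\end{proof}

We close by checking that the order $W$ is optimal. Let $T=h(S_n-E)J$ be a single step.
By \eqref{eq:wedge}, and because the determinant of a positive definite matrix is at
most the product of its diagonal entries,
\begin{equation*}
  \norm{\Exterior^WT}^2\le\det(I+T^tT)
  \le\prod_{j=1}^W\left(4+2\left(|V_{(n,j)}|+\norm{U_n}+|E|\right)^2\right).
\end{equation*}
Under \eqref{eq:tails} the logarithm of each factor has expectation at most
$C(D_1,|E|)$. Submultiplicativity of the norm and \eqref{eq:Lyapunov} now give
$\gamma_1^E+\ldots+\gamma_W^E\le C(D_1,|E|)\,W$.

\end{document}
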